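\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Termination of Amnesiac Flooding: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In amnesiac flooding, a node that receives a message passes it on, in the next round, to exactly those neighbours that did not just send it, and then forgets it. Hussak and Trehan proved that this synchronous process stops on every finite graph. On a connected graph of diameter $d$, from a source of eccentricity $e$, it lasts $e$ rounds if the graph is bipartite, and between $e+1$ and $e+d+1$ rounds otherwise.

We give a short proof of the whole theorem by solving the process in closed form. If $W_t$ is the set of ends of walks of length $t$ from the source, then $u$ sends to its neighbour $v$ in round $t$ exactly when $u\in W_{t-1}$ and $v\notin W_{t-2}$. This is checked by substituting it into the forwarding rule, with no case analysis, minimal counterexample or auxiliary graph. Termination and the time bounds then take a few lines each.
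\end{abstract}

\section{Introduction}

Take a triangle on nodes $a,b,c$ and attach a fourth node $p$ to $a$. Let one node send a message $M$ to all its neighbours. From then on, whichever node receives $M$ passes it, one round later, to the neighbours that did not just deliver it. No node remembers having seen $M$. This is \emph{Amnesiac Flooding (AF)}. Started at $b$, it stops after three rounds. Started at $p$, it goes round the triangle in both directions, returns to $p$ and stops after five. In both runs some nodes get $M$ twice, but none gets it a third time. \emph{Can we tell from the graph, without running the process, who sends to whom in each round?}

For an even more careless process this is easy. If every receiver sends $M$ to \emph{all} its neighbours, then $M$ travels along every walk from the source, for ever. Call a transmission from $u$ to $v$ a \emph{reply} if $v$ sent to $u$ in the round before. We show that $AF$ is what remains of the careless process when the replies are struck from its record. In other words, suppressing replies as they arise has the same effect as deleting them afterwards. The termination theorem of Hussak and Trehan~\cite{HT19} follows quickly from this.

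\subsection{Model, Problem Definition and Results}

Let $G=(V,E)$ be a finite undirected graph on $n$ nodes with a source $s$. We take $G$ to be connected, since $M$ never leaves the component of $s$. We also take $n\ge2$, since otherwise nothing is sent. Write $\dist$ for distance in $G$, $e=\max_v\dist(s,v)$ for the eccentricity of $s$, and $d$ for the diameter. A message is received in the round in which it is sent.

\begin{definition}[Synchronous Amnesiac Flooding]
Nothing is sent in round $0$, and $R_0=\{s\}$. For $t\ge0$ and neighbours $u,v$,
\begin{equation}\label{eq:rule}
u\text{ sends to }v\text{ in round }t+1
\iff
u\in R_t\text{ and }v\text{ does not send to }u\text{ in round }t.
\end{equation}
For $t\ge1$, the \emph{round-set} $R_t$ consists of the nodes that receive $M$ in round $t$. The \emph{termination time} is $T=\sup\{t: R_t\ne\emptyset\}$.
\end{definition}

We prove the following statement, which collects Theorems 2.2, 3.5 and 3.7 of~\cite{HT19}.

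\begin{theorem}[Hussak and Trehan]\label{th:main}
Each node lies in at most two round-sets, and $AF$ terminates. Moreover, $T=e$ if and only if $G$ is bipartite. If $G$ is not bipartite, then $e<T\le e+d+1$.
\end{theorem}

Section~\ref{sec:term} proves the first sentence and Section~\ref{sec:time} the rest. Neither uses any result from the literature. Section~\ref{sec:multi} notes that the same proof covers several sources.

\subsection{Some illustrative examples}\label{sec:ex}

The table shows the two runs described above. Here $W_t$ is the set of nodes that can be reached from the source by a walk of exactly $t$ steps.
\[
\begin{array}{cc|ccccccc}
 & t & 0&1&2&3&4&5&6\\ \hline
\text{source }b & W_t & \{b\}&\{a,c\}&V&V&V&V&V\\
 & R_t & \{b\}&\{a,c\}&\{a,c,p\}&\{b,p\}&\emptyset&\emptyset&\emptyset\\ \hline
\text{source }p & W_t & \{p\}&\{a\}&\{b,c,p\}&\{a,b,c\}&V&V&V\\
 & R_t & \{p\}&\{a\}&\{b,c\}&\{b,c\}&\{a\}&\{p\}&\emptyset
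\end{array}
\]
Each $R_t$ is obtained from $W_t$ by removing $W_{t-2}$. Both runs have $e=d=2$, so they also show that both bounds, $e+1$ and $e+d+1$, are attained.

\subsection{Related work}

Hussak and Trehan~\cite{HT19,HT20,HT23} introduced $AF$. In~\cite{HT19} they exclude two receipts an even number of rounds apart by considering a shortest, and then earliest, counterexample. Their time bounds need four further lemmas, which follow first and second receipts through the distance layers. Austin, Gadouleau, Mertzios and Trehan~\cite{AGMT} use invariants on cycles to solve the harder problem of deciding termination from an arbitrary configuration of messages.

The closest work, and the simplest earlier proof we know, is due to Turau~\cite{Tu20}. He takes two copies of $G$ and reroutes between them the edges that lie within a distance layer. He analyses flooding on bipartite graphs (his Lemma~8), shows that the new graph is bipartite (Lemma~12), and shows that messages cross between the copies in one direction only (Lemma~13). An induction with several cases then matches flooding on the new graph with flooding on $G$ (Lemma~15).

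Turau's graph is the bipartite double cover of $G$ (compare~\cite{Tu20b}), in which distances are the lengths of shortest even and odd walks in $G$. Our description of the process, and Corollary~\ref{cor:parity} in particular, is therefore equivalent in content to his. Our contribution is a form of that description which can be verified directly. Even when streamlined by using $G\times K_2$ from the start, the covering argument has to build a second graph, solve flooding on bipartite graphs, and show that the two executions correspond. The single substitution in Theorem~\ref{th:formula} replaces these three steps.

Two other ingredients are borrowed. The edge used in Theorem~\ref{th:nonbip} is the edge between ``ec nodes'' of~\cite{HT19}, or the ``cross edge'' of~\cite{Tu20}, and it serves the same purpose there. Lengthening a walk by two, and comparing even with odd walks, are standard devices in the study of exponents of primitive graphs (see e.g.~\cite{Zhou}).

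\section{Termination in a synchronous network}\label{sec:term}

\begin{definition}
For $t\ge0$, the \emph{walk-set} $W_t$ consists of the nodes $v$ for which there is a walk of length exactly $t$ from $s$ to $v$. Walks may repeat nodes and edges. For $t<0$, put $W_t=\emptyset$.
\end{definition}

\begin{theorem}\label{th:formula}
For every $t\ge0$:
\begin{itemize}
\item[(i)] a node $u$ sends to a neighbour $v$ in round $t$ if and only if $u\in W_{t-1}$ and $v\notin W_{t-2}$;
\item[(ii)] $R_t=W_t\setminus W_{t-2}$.
\end{itemize}
\end{theorem}

\begin{proof}
Both statements hold for $t=0$ by definition. Assume them for $t$ and substitute them into~\eqref{eq:rule}. For neighbours $u,v$, this gives
\begin{align*}
&u\text{ sends to }v\text{ in round }t+1\\
&\qquad\iff u\in W_t,\ \ u\notin W_{t-2},\ \text{ and not }\bigl(v\in W_{t-1}\text{ and }u\notin W_{t-2}\bigr)\\
&\qquad\iff u\in W_t,\ \ u\notin W_{t-2},\ \text{ and }v\notin W_{t-1}\\
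&\qquad\iff u\in W_t\ \text{ and }v\notin W_{t-1}.
\end{align*}
The last step holds because $u\in W_{t-2}$ would put its neighbour $v$ in $W_{t-1}$. This is (i) for $t+1$. Statement (ii) for $t+1$ follows, since $v$ has a neighbour in $W_t$ exactly when $v\in W_{t+1}$.
\end{proof}

\begin{corollary}\label{cor:parity}
A node $v$ lies in $R_t$ if and only if $t$ is the length of a shortest even walk, or of a shortest odd walk, from $s$ to $v$. Hence each node lies in at most two round-sets, and $T<2n$.
\end{corollary}

\begin{proof}
Any walk can be lengthened by two, by crossing an edge and coming back. So $v\in W_t\setminus W_{t-2}$ says exactly that there is a walk of length $t$ from $s$ to $v$ and no shorter one of the same parity. It follows that at most $2n$ round-sets are non-empty. By~\eqref{eq:rule}, an empty round-set is followed only by empty ones, so $T<2n$.
\end{proof}

\section{Time to termination}\label{sec:time}

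By Corollary~\ref{cor:parity}, it remains only to estimate the lengths of shortest even and odd walks.

\begin{theorem}\label{th:bip}
If $G$ is bipartite, then $T=e$.
\end{theorem}

\begin{proof}
All walks from $s$ to a given node $v$ have the same parity. So $v\in R_t$ exactly when $t=\dist(s,v)$, and the largest such distance is $e$.
\end{proof}

\begin{theorem}\label{th:nonbip}
If $G$ is not bipartite, then $e<T\le e+d+1$.
\end{theorem}

\begin{proof}
Colour each node by the parity of its distance from $s$. As $G$ is not bipartite, some edge $xy$ has both ends of one colour. Let $v$ be any node. Going from $s$ to $v$ via $x$, or via $y$ and then $x$, gives walks of lengths
\[
\dist(s,x)+\dist(x,v)\qquad\text{and}\qquad\dist(s,y)+1+\dist(x,v).
\]
One of these is even, the other is odd, and both are at most $e+d+1$. So $v\in R_t$ for exactly two values of $t$, and both satisfy $\dist(s,v)\le t\le e+d+1$. This gives the upper bound. When $\dist(s,v)=e$, the larger of the two values exceeds $e$, which gives the lower bound.
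\end{proof}

Together these show that $T=e$ exactly when $G$ is bipartite. This completes the proof of Theorem~\ref{th:main}.

\section{Multi-source Amnesiac Flooding}\label{sec:multi}

Suppose that all nodes of a non-empty set $I$ start together, so that $R_0=I$. Let walks start anywhere in $I$, and put $e(I)=\max_v\dist(I,v)$. Section~\ref{sec:term} uses nothing about the source except $R_0=W_0$, so it holds as it stands.

Colour each node $v$ by the parity of $\dist(I,v)$. If every edge has ends of different colours, then every walk from $I$ to $v$ has the parity of $\dist(I,v)$, and the proof of Theorem~\ref{th:bip} gives $T=e(I)$. Otherwise the proof of Theorem~\ref{th:nonbip} gives $e(I)<T\le e(I)+d+1$. These bounds are known~\cite{HT23,Tu20}; here they need no additional construction.

\section{Conclusion and Future Work}

The transmissions of synchronous $AF$ are given by one formula in the walk-sets of the source, and both termination and the sharp time bounds can be read from it. Synchrony is what lets us identify the round number with the length of a walk. It cannot simply be dropped, since adversarial delays can keep $M$ circulating on a triangle~\cite{HT19}. Termination is, however, known to survive the loss of edges during the run and certain fixed delays~\cite{HT23}. Do these variants have closed forms that can be checked as quickly?

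\end{document}
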